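# A short proof of the capacity theorem for private information retrieval through wiretap channel II

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banawan and Ulukus bounded the capacity of private information retrieval through a type II wiretap channel and showed that their bounds meet for two or three messages. We give a short, self-contained proof of both bounds and of the capacity formula. The converse reduces to one information inequality that does not involve the eavesdropper. One averaging argument then replaces the analysis of the vertices of a linear program. As by-products, we evaluate the upper bound for every number of messages and determine the capacity in some further cases.

## 1. The theorem and what is new

### Model

We use the model of [1]. Each of $N$ servers stores $M\ge2$ independent uniform messages $W=(W_1,\dots,W_M)$, with $W_i\in\mathbb F_q^L$. The field may be taken sufficiently large for the block length. Logarithms are to base $q$, and $[N]=\{1,\dots,N\}$.

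To retrieve $W_\theta$, the user sends queries $Q=(Q_1,\dots,Q_N)$ that are independent of $W$. Server $n$ computes an answer $A_n\in\mathbb F_q^{t_n}$ from $Q_n$, $W$ and its own independent randomness. Write $A=(A_1,\dots,A_N)$. There are three requirements.

* **Privacy.** For each $n$, the law of $(Q_n,A_n,W)$ does not depend on $\theta$.
* **Reliability.** $H(W_\theta\mid Q,A)\le\varepsilon L$, where $\varepsilon\to0$ as $L\to\infty$.
* **Secrecy.** If each $Z_n$ consists of any $\lceil\mu_nt_n\rceil$ coordinates of $A_n$, then $I(W;Q,Z_1,\dots,Z_N)=0$.

In [1], $\mu_nt_n$ is an integer; rounding lets us treat irrational $\mu_n$ too. The rate is $L/t$, where $t=\sum_nt_n$. The capacity $C$ is the supremum of achievable rates.

Order the servers so that $0\le\mu_1\le\dots\le\mu_N<1$, and put
$$w_n=\frac1{1-\mu_n},\qquad S_j=w_1+\dots+w_j .$$

### The two bounds

For a probability vector $\tau$ on $[N]$, let $\phi(m)=\sum_{n>m}(1-\mu_n)\tau_n$. The upper bound is $\bar C=\max_\tau B(\tau)$, where
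$$B(\tau)=\min_{m_1,\dots,m_{M-1}\in[N]}\ \frac{\sum_{i=0}^{M-1}\phi(m_i)/P_i}{\sum_{i=0}^{M-1}1/P_i},\qquad m_0=0,\quad P_i=m_1\cdots m_i,\quad P_0=1. \tag{1}$$

For the lower bound, fix $\mathbf n=(n_0,\dots,n_{M-1})$ with $1\le n_0\le\dots\le n_{M-1}\le N$. Only servers $n\le n_{M-1}$ are used. Server $n$ has *level* $\ell_n=\min\{\ell:n\le n_\ell\}$. Let $\gamma$ be the product of $\binom{M-2}{\ell-1}$ over the positive levels $\ell$ that occur.

Set $y_n(p)=0$ for $p\le\ell_n$, and $y_n(1)=\gamma$ if $\ell_n=0$. For all other $p\in[M]$, set
$$y_n(p)=\sum_{n'\ne n}y_{n'}(p-1)+\begin{cases}n_0\gamma\big/\binom{M-2}{\ell_n-1}&\text{if }\ell_n\ge2\text{ and }p=\ell_n+1,\\0&\text{otherwise.}\end{cases}\tag{2}$$
These are the difference equations of [1], indexed by servers rather than by groups of servers. Define
$$R(\mathbf n)=\frac{\sum_{n,p}\binom{M-1}{p-1}y_n(p)}{\sum_{n,p}w_n\binom Mp y_n(p)} .\tag{3}$$

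**Theorem** (Banawan–Ulukus [1, Theorems 1 and 2, Corollary 1]).

**(A)** $C\le\bar C$ for all $M$ and $N$.

**(B)** $C\ge\max_{\mathbf n}R(\mathbf n)$ for all $M$ and $N$.

**(C)** For $M=2,3$ and all $N$, the two bounds are equal. Their values are, respectively,
$$\max_{n_0,n_1\in[N]}\frac{n_0n_1}{(n_0+1)S_{n_0}+n_0\sum_{n_0<n\le n_1}w_n},$$
$$\max_{n_0,n_1,n_2\in[N]}\frac{n_0n_1n_2}{(n_0n_1+n_0+1)S_{n_0}+(n_0n_1+n_0)\sum_{n_0<n\le n_1}w_n+n_0n_1\sum_{n_1<n\le n_2}w_n}.$$

### Previous work

Sun and Jafar [4] found the capacity without an eavesdropper. Tian, Sun and Chen [5] gave a simpler code for that case, where all servers cost the same.

The only proof of the theorem above that I know is the one in [1]. Its converse uses a five-part lemma on conditional independence, an interference lemma and an induction lemma, with the eavesdropper's observation carried throughout. Its proof of (C) changes variables in a linear program, reduces to vertices, and imports the list of vertices from the companion paper [2]. The later paper [3], on noisy channels, follows the same pattern and cites [1] for the matching step.

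### What is new

1. **The converse (§2).** Secrecy is used once, for one server at a time. Part (A) then follows from one application of the chain rule and one of subadditivity. Revealing the messages one by one is the idea of [4]. Splitting the servers into two groups is from [2].

2. **The matching step (§3).** The problem is governed by the scalar recursion
$$D_0=0,\qquad D_{i+1}=\min_{j\in[N]}\frac{D_i+S_j}{j}.\tag{4}$$
A random choice of the $m_i$ in (1) gives $\bar C\le1/D_M$ for all $M$ at once. No vertices and no results of [2] are needed.

3. **Two by-products (§7).** We prove that $\bar C=1/D_M$ always. We also prove that $C=1/D_M$ whenever no $w_n$ satisfies $D_2<w_n<D_{M-1}$. This condition is vacuous for $M\le3$.

The codes in §§4–6 are those of [1, 2], with the wiretap coding of Ozarow and Wyner [6]. There the simplification is in the verification: a three-row table suffices for (C), and three rules replace the round-by-round procedure for (B).

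Sections 2–6 prove the whole theorem. They use only basic properties of entropy and polynomial interpolation.

## 2. Proof of (A)

Take any scheme, and put $\tau_n=t_n/t$ and $r=(1-\varepsilon)L/t$. For $0\le i\le M$, write $W_{\le i}=(W_1,\dots,W_i)$ and define
$$h_n(i)=\frac1t\,I(W;A_n\mid Q_n,W_{\le i}),\qquad u_i=\max_n h_n(i).$$
Thus $u_M=0$. By privacy, these numbers do not depend on $\theta$. We may replace $Q_n$ by $Q$ in the definition, because the law of $(W,A_n)$ given $Q$ depends only on $Q_n$.

Secrecy gives $I(W;Z_n\mid Q_n,W_{\le i})=0$, and $A_n$ has at most $(1-\mu_n)t_n$ coordinates outside $Z_n$. Hence
$$h_n(i)\le(1-\mu_n)\tau_n.\tag{5}$$

Now let $i<M$ and run the scheme with $\theta=i+1$. Then
$$\begin{aligned}
t(r+u_{i+1})&\le I(W_{i+1};A\mid Q,W_{\le i})+I(W;A\mid Q,W_{\le i+1})\\
&=I(W;A\mid Q,W_{\le i})\ \le\ t\sum_n h_n(i).
\end{aligned}$$
The first inequality uses reliability and the fact that $A$ contains every $A_n$. The last uses subadditivity of entropy and the independence of the answers given $(Q,W)$.

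Bound the first $m$ summands by $u_i$ and the others by (5). This gives
$$r+u_{i+1}\le m\,u_i+\phi(m)\qquad(0\le i<M,\ 0\le m\le N).\tag{6}$$
Take $m=m_i$, divide by $P_i$, and sum over $i$. The $u$-terms cancel, leaving
$$r\sum_i 1/P_i\le\sum_i\phi(m_i)/P_i .$$
So $r\le B(\tau)\le\bar C$. Let $\varepsilon\to0$. ∎

This proof also allows $\mu_n=1$.

## 3. The averaging argument

Let $J(s)$ be the number of $n$ with $w_n<s$, and let
$$G(s)=\int_0^sJ(x)\,dx=\sum_n(s-w_n)_+ .$$
For $s\ge w_1$ we have $G(s)=\max_{j\in[N]}(js-S_j)$. Since $D_{i+1}\ge w_1$, recursion (4) says that
$$G(D_{i+1})=D_i.\tag{7}$$
Here $D_0=0<D_1=w_1$ and $G$ is nondecreasing, so induction gives $D_0<D_1<D_2<\cdots$. For $i\ge1$, the minimum in (4) is attained at $j=J(D_{i+1})$.

**Lemma 1.** $\bar C\le1/D_M$.

*Proof.* Fix $\tau$ and put $r=B(\tau)$. Clearing denominators in (1) shows that, for all $m_1,\dots,m_{M-1}\in[N]$,
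$$0\le\sum_{i=0}^{M-1}\bigl(\phi(m_i)-r\bigr)\,m_{i+1}\cdots m_{M-1}.\tag{8}$$

Choose $s_i$ uniformly from $(D_i,D_{i+1})$, independently for $0\le i<M$, and set $m_i=J(s_i)$. Since $D_1=w_1$, we have $m_0=0$ and $m_i\in[N]$ for $i\ge1$, as required.

Put $\Delta_i=D_{i+1}-D_i$. By (7), $\mathbb E\,m_i=\Delta_{i-1}/\Delta_i$ for $i\ge1$. Therefore
$$\mathbb E[m_{i+1}\cdots m_{M-1}]=\Delta_i/\Delta_{M-1}.$$
Take expectations in (8) and multiply by $\Delta_{M-1}$:
$$0\le\sum_{i=0}^{M-1}\Delta_i\,\mathbb E[\phi(m_i)-r]=\int_0^{D_M}\phi(J(s))\,ds-rD_M .$$
The term $(1-\mu_n)\tau_n$ appears in $\phi(J(s))$ exactly when $s\le w_n$. So the integral is at most $\sum_nw_n(1-\mu_n)\tau_n=1$, and $rD_M\le1$. ∎

## 4. From tables to secure schemes

For nonempty $T\subseteq[M]$, a *sum of type $T$* is a sum of one symbol from each $W_i$ with $i\in T$. A *table* assigns a list of sums to each server.

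**Lemma 2.** Suppose that for every $\theta$ there is a table such that:

1. the number of sums of each type in each list does not depend on $\theta$;
2. no symbol occurs twice in the same list;
3. the values of all the sums determine $W_\theta$.

If list $n$ has length $d_n$, then $C\ge L/\sum_nw_nd_n$.

We call $\sum_nw_nd_n$ the *cost* of the table.

*Proof.* The user sorts each list by type, relabels the positions of each message by an independent uniform permutation, and sends list $n$ to server $n$. By conditions 1 and 2, the server sees a fixed sequence of types, filled with uniformly random distinct positions from each message. This law does not depend on $\theta$, which gives privacy.

Put $t_n=\lceil w_nd_n\rceil$ and $e_n=t_n-d_n$, so that $e_n\ge\lceil\mu_nt_n\rceil$. Fix distinct $\alpha_1,\dots,\alpha_{t_n}\in\mathbb F_q$. Server $n$ computes its sums $v_1,\dots,v_{d_n}$, draws a uniform polynomial $f$ of degree less than $e_n$, and answers
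$$(v_1,\dots,v_{d_n},0,\dots,0)+\bigl(f(\alpha_1),\dots,f(\alpha_{t_n})\bigr).$$
By interpolation, any $e_n$ of these values of $f$ are jointly uniform and determine $f$. So the eavesdropper's symbols are uniform given $(Q,W)$, which gives secrecy. The user finds $f$ from the last $e_n$ coordinates, subtracts it, and decodes by condition 3.

Finally, apply this construction to $\nu$ copies of the table on disjoint symbols. The rate $\nu L/\sum_n\lceil\nu w_nd_n\rceil$ tends to the claimed value. ∎

## 5. Proof of (C)

Let $j=J(D_2)$ and $k=J(D_3)$. By §3,
$$1\le j\le k,\qquad jD_2=w_1+S_j,\qquad kD_3=D_2+S_k.$$
Below, **each occurrence of $a$ is a new symbol of the desired message**. The symbols of the other messages are $b_i$ and $c_i$.

For $M=2$, give server 1 the list $a,\ b_1$. Give each of servers $2,\dots,j$ the sum $a+b_1$. Then $L=j$ and the cost is $w_1+S_j=LD_2$.

For $M=3$, use this table.

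| Server | List | Length |
|---|---|---|
| $n=1$ | $a,\ \ b_1,\ \ c_1$, and $a+b_i+c_i$ for $2\le i\le j$ | $j+2$ |
| $2\le n\le j$ | $a+b_1,\ \ a+c_1,\ \ b_n+c_n$, and $a+b_i+c_i$ for $2\le i\le j$, $i\ne n$ | $j+1$ |
| $j<n\le k$ | $a+b_i+c_i$ for $1\le i\le j$ | $j$ |

Each of the $k$ lists contains $j$ desired symbols, so $L=jk$. The cost is
$$w_1+S_j+jS_k=j(D_2+S_k)=LD_3.$$

In both tables, the number of sums of type $T$ in a given list depends only on $|T|$, and no list repeats a symbol. The user learns $b_1$ (and, for $M=3$, also $c_1$ and every $b_i+c_i$), and hence every $a$. Lemma 2, part (A) and Lemma 1 now give
$$1/D_M\le C\le\bar C\le1/D_M\qquad(M=2,3).$$

It remains to put this value in the form stated in (C). For $\mathbf n=(1,j,k)$, recursion (2) gives $y_n=(1,0,j-1)$, $(0,1,j-2)$ and $(0,0,j)$ at the three levels. These are the type counts of the table, so $R(1,j,k)=1/D_3$. Likewise $R(1,j)=1/D_2$. Thus the two bounds meet.

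Unrolling (4) gives
$$D_2=\min_{n_0,n_1}\frac{S_{n_0}+n_0S_{n_1}}{n_0n_1},\qquad D_3=\min_{n_0,n_1,n_2}\frac{S_{n_0}+n_0S_{n_1}+n_0n_1S_{n_2}}{n_0n_1n_2}.$$
The denominators in (C) equal these numerators for nondecreasing tuples, and are at least as large otherwise. The minima are attained at the nondecreasing tuples $(1,j)$ and $(1,j,k)$. So the formulas in (C) equal $1/D_2$ and $1/D_3$. ∎

For example, $\mu=(1/4,1/2)$ gives $D_1,D_2,D_3=4/3,\ 7/3,\ 17/6$. This recovers the value $C=6/17$ computed in [1].

## 6. Proof of (B)

Fix $\mathbf n$ and $\theta$. Call a symbol *fresh* if it has not yet been used anywhere in the table. Apply each of the following rules to every server $n\le n_{M-1}$.

* **Rule 1.** For every nonempty $T\not\ni\theta$, give server $n$ exactly $y_n(|T|)$ sums of type $T$ made of fresh symbols. Call these sums *masks*. Also give it $y_n(1)$ fresh symbols of $W_\theta$.

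* **Rule 2.** For every mask $X$ of another server that has at least $\ell_n$ terms, give server $n$ the sum of $X$ and a fresh symbol of $W_\theta$.

* **Rule 3** (only if $\ell=\ell_n\ge2$). The one-term masks comprise $n_0\gamma$ symbols of each undesired message. Partition these symbols into $\ell$-term sums, with $n_0\gamma/\binom{M-2}{\ell-1}$ sums of each type $T\not\ni\theta$ of size $\ell$. This is possible because each undesired message lies in exactly $\binom{M-2}{\ell-1}$ such types. Add a fresh symbol of $W_\theta$ to each sum and give the results to server $n$.

We check the conditions of Lemma 2.

1. List $n$ has $y_n(|T|)$ sums of every type $T$. For $T\not\ni\theta$ and for $T=\{\theta\}$, this is Rule 1. For the other types, Rules 2 and 3 contribute nothing if $|T|\le\ell_n$, and contribute the two terms of (2) otherwise.
2. Distinct masks share no symbol, and each list uses each mask at most once. In particular, a server of level at least 2 receives one-term masks only through Rule 3. Every desired symbol is fresh.
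3. The user receives all the masks and subtracts them to obtain every desired symbol in the table.

By the first check, each message occurs in exactly $L=\sum_{n,p}\binom{M-1}{p-1}y_n(p)$ sums. With this message length, fresh symbols never run out and all of $W_\theta$ is recovered. List $n$ has length $\sum_p\binom Mp y_n(p)$, so Lemma 2 gives $C\ge R(\mathbf n)$. ∎

This completes the proof of the theorem.

## 7. Two by-products

**Proposition 3.** $\bar C=1/D_M$ for all $M$ and $N$.

*Proof.* Let $j_i$ attain the minimum defining $D_{i+1}$. Put $\pi_i=1/(j_i\cdots j_{M-1})$, with $\pi_M=1$, and
$$x_n=\sum_{i<M:\ j_i\ge n}\pi_i,\qquad v_i=\sum_{l=i}^{M-1}\pi_l .$$
Unrolling (4) gives $D_M=\sum_{i<M}\pi_iS_{j_i}=\sum_nw_nx_n$. For $i<M$ and $0\le m\le N$,
$$mv_i+\sum_{n>m}x_n\ \ge\ \sum_{l=i}^{M-1}\pi_l\bigl(m+(j_l-m)_+\bigr)\ \ge\ \sum_{l=i}^{M-1}\pi_{l+1}=1+v_{i+1}.$$
So (6) holds with $\tau_n=w_nx_n/D_M$, $u_i=v_i/D_M$ and $r=1/D_M$. The summation following (6) gives $B(\tau)\ge1/D_M$. Lemma 1 gives the reverse inequality. ∎

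**Proposition 4.** If no $w_n$ satisfies $D_2<w_n<D_{M-1}$, then $C=1/D_M$.

The proof uses MDS-coded side information and random changes of basis, two devices from [7].

*Proof.* By (C) we may assume $M\ge4$. By (A) and Lemma 1, we need only construct a scheme. Put
$$j=J(D_{M-1}),\qquad k=J(D_M),\qquad \rho=j^{M-2},\qquad K=1+j+\dots+j^{M-2}.$$
The hypothesis gives $G(s)=js-S_j$ on $[D_2,D_{M-1}]$. By (7), $jD_{i+1}=D_i+S_j$ for $1\le i\le M-2$, and therefore
$$\rho D_{M-1}=w_1+(K-\rho)S_j .$$

Start with the table of §6 for $\mathbf n=(1,j,\dots,j)$. Summing (2) over the servers gives $\sum_ny_n(p)=(j-1)^{p-1}$, with $0^0=1$. By the binomial theorem, the table retrieves $j\rho$ symbols and has $K$ masks, and each undesired message occurs in $\rho$ masks. Every list uses every mask once, and list 1 has one further entry. The cost is thus $w_1+KS_j$.

Let $X\in\mathbb F_q^K$ be the vector of masks. Let $V$ be a $\rho\times K$ Vandermonde matrix with distinct nodes. Ask each server $n$ with $j<n\le k$ for $\mathbf a_n+VX$, where $\mathbf a_n$ consists of $\rho$ fresh desired symbols. The user knows $X$, so now $L=k\rho$ symbols are retrieved, at cost
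$$w_1+KS_j+\rho(S_k-S_j)=\rho(D_{M-1}+S_k)=LD_M .$$

For privacy, replace the permutations in Lemma 2 by independent uniform elements of $\mathrm{GL}_L(\mathbb F_q)$, and send each server the coefficients of its linear forms. For each message, a server $n\le j$ sees uniformly random linearly independent coefficient vectors in a fixed set of forms, and zero in the others. Any $\rho$ columns of $V$ are independent, so at an added server the coefficient matrix of every message has rank $\rho$. Such a server therefore sees $M$ independent uniform $\rho\times L$ matrices of rank $\rho$. Neither law depends on $\theta$.

The secrecy and repetition steps of Lemma 2 apply unchanged. ∎

For example, take $M=4$ and $\mu=(0,0,4/9)$. Then $w=(1,1,9/5)$ and $D_1,\dots,D_4=1,\ 3/2,\ 7/4,\ 37/20$, so $C=20/37$. Evaluating (3) on the fifteen admissible sequences gives only $55/102<20/37$, attained at $\mathbf n=(1,2,3,3)$. We do not determine the capacity for all $\mu$ when $M\ge4$.
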